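\documentclass[final,3p,11pt]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ks}{K^{\mathrm s}}
\newcommand{\Ko}{K^{\mathrm o}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\begin{document}
\begin{frontmatter}
\title{Natural boundaries and differential independence for prudent walks and prudent polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For unrestricted prudent self-avoiding walks on the square lattice, we prove
that the length generating function $P$ satisfies no algebraic differential
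equation. The same holds for the perimeter generating function $Q$ of
unrestricted prudent polygons. More strongly, the series
\[
 P,P',P'',\ldots,\qquad Q,Q',Q'',\ldots
\]
are algebraically independent over $\CC(z)$. Iterated kernel roots reduce
each model to one value of the solution of a first-order $q$-difference
equation. A Lambert-series formula for that value has boundary limits of all
orders almost everywhere on an arc of $|q|=1$. Positivity shows that certain
poles on the arc do not cancel, and their Galois conjugates are dense in it.
The arc is therefore a natural boundary, which is incompatible with the
boundary limits if a differential equation holds.
\end{abstract}
\end{frontmatter}

\section{Introduction}
A prudent walk is a nearest-neighbour walk on $\ZZ^2$ that starts at the
origin and never takes a step pointing towards a vertex already visited.
Such a walk is self-avoiding. A prudent polygon is a prudent walk of at least
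three steps that ends next to the origin; its perimeter is its length plus
one. Write
\[
 P(z)=1+4z+12z^2+36z^3+100z^4+276z^5+\cdots,\qquad
 Q(z)=8z^4+16z^6+48z^8+\cdots
\]
for the series counting walks by length and polygons by perimeter. A series
is D-finite if it satisfies a nonzero linear differential equation over
$\CC(z)$. It is differentially transcendental if it and its derivatives
satisfy no nonzero polynomial relation over $\CC(z)$.

The enumeration of prudent walks began with Pr\'ea~\cite{Prea}, who sorted
them into four classes by the number of sides of the bounding box that the
endpoint may use. One-sided walks have a rational series.
Duchi~\cite{Duchi} found the algebraic series of two-sided walks, and
Bousquet-M\'elou~\cite{BM} solved the three-sided class and proved that its
series is not D-finite. For the unrestricted class she gave an equation with
three catalytic variables and left it open. Schwerdtfeger~\cite{Sch} solved
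the two- and three-sided polygon models. Dethridge and Guttmann~\cite{DG}
conjectured that $P$ is not D-finite, and Garoni, Guttmann, Jensen and
Dethridge~\cite{GGJD} studied the unrestricted walk and polygon series
numerically. Scaling limits are known for the kinetic walk, by Beffara,
Friedli and Velenik~\cite{BFV}, and for the uniform walk, by P\'etr\'elis,
Sun and Torri~\cite{PST}.

The problem addressed here is whether either unrestricted model can be
solved by a differential equation of any kind, linear or not. Exhibiting
infinitely many poles excludes only linear equations, as $\tan z$ shows.
The same gap arose recently for permutation classes.
Zinn-Justin~\cite{ZJ} proved non-D-finiteness for two classes, and Wang and
Zhong~\cite{WZ} needed different arguments for differential transcendence.
They also report a proof by Nistal for a third class, based on the growth of
derivatives along a smooth boundary arc. Those proofs start from explicit
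$q$-series for the counting function, which are not available for $P$ or
$Q$. We know of no earlier result excluding a nonlinear equation for either
series. Here we prove that both are differentially transcendental, and that
no algebraic differential equation relates one to the other
(Theorem~\ref{thm:main}). The linear conjecture of~\cite{DG} is a special
case.

Our starting point is the treatment of inversion-sequence Class~207 by Ma,
Mansour and Zhang~\cite{MMZ}. They turn kernel equations into first-order
$q$-difference equations and solve these by an integrating factor and by
Lambert series. In their supplement they separate two series by the
positions of their poles. They fix a small $q$ and study poles in a
catalytic variable. We follow the same steps, but let the length variable
move until $q$ reaches the unit circle.

The forcing term of our $q$-difference equation is not explicit, so the main
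difficulty is to show that the poles of the Lambert series do not cancel.
At the first pole of a term, the relevant coefficient is a convergent sum of
nonnegative numbers. That pole is also an algebraic point of small height,
and its Galois conjugates carry the nonvanishing to a dense set. This use of
equidistribution is borrowed from arithmetic dynamics; see Baker and
DeMarco~\cite{BD}. Boundary regularity of series with denominators $1-q^n$
is a classical small-divisor phenomenon, studied in depth by Marmi and
Sauzin~\cite{MS}.

Section~\ref{sec:eq} derives equations with two catalytic variables for both
models, and Section~\ref{sec:kernel} puts them in a common form.
Section~\ref{sec:red} reduces each counting series to one catalytic value.
Section~\ref{sec:main} states and proves the independence theorem. The few
numerical inequalities needed are checked in~\ref{sec:checks}.

\section{Explicit equations for walks and polygons}\label{sec:eq}
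The box of a walk is the smallest lattice rectangle containing it. Its width
and height are its numbers of columns and rows of vertices, so both are $1$
for the empty walk. A step is expanding if it enlarges the box. Cut a
nonempty prudent walk just before each expanding step that is perpendicular
to the previous expanding step, and call the pieces \emph{phases}. This is
the excursion decomposition of~\cite{BFV,PST}.

Suppose that an east step creates a new column. Every row of the box has a
visited vertex to the left of that column, so no west step is possible until
the height changes. The walk may make a monotone vertical run in the new
column. It may then stop, step east again, or leave the box through the top
or bottom if it has reached that row. All these steps are prudent. In the
last case a new phase begins, from a corner of the box. Thus the expanding
steps of a phase have a single direction, by which we name the phase.

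Let $A_n=(z^{|i-j|})_{1\le i,j\le n}$. In a strip of $n$ rows, the phases
with $k$ expanding steps that go from row $1$ to row $i$ have total weight
$z^k(A_n^k)_{1i}$. For exits on the same and on the opposite side, put
\[
 \Ks_n(x)=\sum_{k\ge1}(zx)^k(A_n^k)_{11},\qquad
 \Ko_n(x)=\sum_{k\ge1}(zx)^k(A_n^k)_{1n},\qquad
 K_n^\pm=\Ks_n\pm\Ko_n.
\]
These are rational functions of $x$ and $z$. When $n=1$, the two exits are
counted separately. We usually omit $z$ from the arguments. For a sequence
$K=(K_n)$ and a series $f=\sum f_{n,m}x^ny^m$, write
\[
 K(u)\star_xf=\sum K_n(u)f_{n,m}x^ny^m,\qquad
 K(u)\star_yf=\sum K_m(u)f_{n,m}x^ny^m.
\]

A \emph{prefix} is a possibly empty sequence of complete phases, together
with the direction of the next phase. Let $F(x,y)$ count the prefixes whose
first direction is east. Here $z$ marks length, $x$ marks the dimension of
the box across the next phase, and $y$ marks the other dimension.

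For polygons we use prefixes with no east phase. Now $x$ marks width, $y$
marks height, and each row created by a north phase has an extra weight $z$.
Let $N$ and $S$ count those whose next direction is north and south. Let $T$
and $B$ count those whose next direction is west, starting from the top and
the bottom row. The empty prefix is counted in $N$, $S$ and $T$.

\begin{proposition}\label{prop:eq}
For walks,
\begin{equation}\label{eq:walk}
 F(x,y)=xy+K^+(x)\star_yF(y,x),\qquad
 P(z)=1+\frac{4z\bigl(1+zF(1,1)\bigr)}{1-2z-z^2}.
\end{equation}
For polygons,
\begin{equation}\label{eq:poly}
\begin{aligned}
 T&=xy+\Ks(zy)\star_xN,& N&=xy+\Ks(x)\star_yT+\Ko(x)\star_yB,\\
 B&=\Ks(y)\star_xS,& S&=xy+\Ko(x)\star_yT+\Ks(x)\star_yB,
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:Q}
 Q(z)=8z^2\sum_{n\ge1}\Ko_n(z)\,[x^n]N(x,1).
\end{equation}
\end{proposition}

\begin{proof}
A phase with $k$ expanding steps changes the dimensions $(n,m)$ of a prefix
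to $(m+k,n)$. This gives the equation for $F$.

The matrix $A_n$ is that of Kac, Murdock and Szeg\H{o}~\cite{KMS}. Direct
multiplication gives
\begin{equation}\label{eq:inverse}
 (1-z^2)A_n^{-1}=(1+z^2)I-zJ_n-z^2(e_1e_1^{\mathsf T}+e_ne_n^{\mathsf T}),
\end{equation}
where $J_n$ is the adjacency matrix of the path on $n$ vertices. The last
phase of a walk may end in any row, so its weight is
$M_n=ze_1^{\mathsf T}(A_n^{-1}-z)^{-1}\mathbf1$. By \eqref{eq:inverse},
\[
 (1+z)(A_n^{-1}-z)\mathbf1=(1-2z-z^2)\mathbf1+z(e_1+e_n),
\]
and hence $(1-2z-z^2)M_n=z(1+z-K_n^+(1))$. With $f_n=[x^n]F(x,1)$, we have
$P=1+4\sum f_nM_n$ and $\sum f_nK_n^+(1)=F(1,1)-1$. This proves
\eqref{eq:walk}.

Without east phases, every vertical phase starts on the left side of the
box, and it must end there if a west phase follows. A west phase is followed
by a north phase if it exits at the top, and by a south phase if it exits at
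the bottom. This proves \eqref{eq:poly}.

The last step of a polygon cannot point at the origin. Thus exactly one of
its eight symmetric images ends with the step $(1,1)\to(1,0)$. This step is
not expanding, so it lies in a horizontal phase, in the run that follows the
creation of column $1$. Before that creation there was no east phase. The
preceding phase therefore ended at a corner $(0,m)$ with $m\ge1$. It was a
north phase, and $m$ is the number of rows created by all north phases.
Conversely, every such walk extends to a polygon by one east step and $m$
south steps. The extra weights count the south steps, and $z^2$ counts the
east step and the closing edge. This proves \eqref{eq:Q}.
\end{proof}

\section{The strip kernel and a common catalytic form}\label{sec:kernel}
Let $Y=Y(x)$ be the root with $Y(0)=z$ of
\begin{equation}\label{eq:Y}
 Y+\frac1Y=z+\frac1z-(1-z^2)x=2+(1-z^2)(x_c-x),\qquad
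 x_c=\frac{1-z}{z(1+z)}.
\end{equation}
This is the kernel equation of the three-sided model in~\cite{BM}. Define
\[
 C(x)=\frac Yz-1,\qquad a(x)=\frac{Y-z}{1-zY},\qquad
 b(x)=\frac{1-Y^2}{zY}.
\]
Then
\begin{equation}\label{eq:C}
 C=zx(1+C)+\frac{z^2C^2}{1-z^2},\qquad a=\frac{zC}{1-zY},\qquad
 ab=\frac{(1-Y^2)\,C/z}{(1+C)(1-zY)}.
\end{equation}
Thus $C,Y,a$ are power series in $x,z$ with nonnegative coefficients, and
$ab$ is a power series divisible by $x$. For $0<z<1$ these functions are
holomorphic in $|x|<x_c$. They continue along the whole half-line $x<x_c$,
where $0<Y<1$, $|a|<1$ and $b>0$, and where $a$ and $C$ have the sign of $x$.

\begin{proposition}\label{prop:kernel}
For $\epsilon=\pm1$ and $n\ge1$,
\begin{equation}\label{eq:K}
 K_n^\epsilon(x)=C\,\frac{1+\epsilon Y^{n-1}}{1+\epsilon aY^n}
 =C-b\sum_{j\ge1}(-\epsilon aY^n)^j.
\end{equation}
For $0<z<1$, each of $K_n^\pm,\Ks_n,\Ko_n$ has nonnegative coefficients in
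$x$ and is at most $2zx/(1-zx)$ on $0\le x<x_c$. If $0<z_1<1$,
$\rho<x_c(z_1)$ and $z_1\rho<1/3$, then $F,N,S,T,B$ converge absolutely for
$|z|\le z_1$ and $|x|,|y|\le\rho$.
\end{proposition}

\begin{proof}
Put $v_i=Y^{i-1}+\epsilon Y^{n-i}$ and $v=(v_1,\ldots,v_n)^{\mathsf T}$.
Equations \eqref{eq:inverse} and \eqref{eq:Y} give
\[
 (1-z^2)(A_n^{-1}-zx)v=z(v_0-zv_1)(e_1+\epsilon e_n),\qquad
 v_0-zv_1=\frac{(1-zY)(1+\epsilon aY^n)}Y.
\]
Also $zx(1-z^2)=(1-zY)(Y-z)/Y$. Substitution in
$K_n^\epsilon=zx\,e_1^{\mathsf T}(A_n^{-1}-zx)^{-1}(e_1+\epsilon e_n)$
proves the first formula. The second follows from $C(1/Y-a)=ab$.

For $0<z<1$, the matrix \eqref{eq:inverse} is diagonally dominant, so $A_n$
is positive definite. Therefore
\begin{equation}\label{eq:quad}
 [x^k]K_n^\epsilon
 =\tfrac12z^k(e_1+\epsilon e_n)^{\mathsf T}A_n^k(e_1+\epsilon e_n)\ge0.
\end{equation}
On $0\le x<x_c$, the largest of the four kernels is $K_n^+$. It is
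nonincreasing in $n$ by \eqref{eq:K}, since $aY<1$, and
$K_1^+=2zx/(1-zx)$. At $(z,x,y)=(z_1,\rho,\rho)$, adding one phase in all
possible ways therefore multiplies the weight of a prefix by at most
$2z_1\rho/(1-z_1\rho)<1$. This proves convergence.
\end{proof}

In particular, for bounded catalytic variables all identities below hold
analytically when $z$ is small. We study the walk series on the negative
axis, and put
\[
 \Phi(x,y;z)=F(-x,-y;-z).
\]
Conjugation by $\operatorname{diag}(1,-1,1,\ldots)$ takes $A_n(-z)$ to
$A_n(z)$. Hence $K_n^+(-x;-z)=K_n^\epsilon(x;z)$ with
$\epsilon=(-1)^{n-1}$. The series $Q$ is even. From now on the two models
are treated together, with the following notation:
\[
\begin{array}{c|cc}
 &\text{walks}&\text{polygons}\\\hline
 \cG(z)&P(-z)&Q(-z)=Q(z)\\
 L_n(x)&K_n^{(-1)^{n-1}}(x)&\Ks_n(x)\\
 q(x),\ \alpha(x)&-Y,\ a&Y^2,\ a^2\\
 g(x,y),\ h(x,y)&\Phi(y,x)-xy,\ \Phi(x,y)&B(x,y),\ S(x,y)\\
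 G(x),\ H(x)&g(x,-1),\ h(x,-1)&T(x,1)-x,\ N(x,1)\\
 x_0&-1&z
\end{array}
\]
In both cases \eqref{eq:K} gives
\begin{equation}\label{eq:L}
 L_n=C-b\sum_{j\ge1}(\alpha q^n)^j
 =\frac{C-(C+b)\alpha q^n}{1-\alpha q^n}.
\end{equation}
A subscript $n$ on $g$, $h$, $C$ or $R$ denotes the coefficient of $x^n$.
Let $\cO$ be the ring of rational functions of $y,z$ over $\QQ$ that have a
denominator not vanishing at the origin.

\begin{proposition}\label{prop:common}
In both models,
\begin{align}
 g&=L(y)\star_xh,& h&=C(x)g+R(x,y),\label{eq:inner}\\
 G&=L(x_0)\star_xH,& H&=C(x)G+E(x).\label{eq:outer}
\end{align}
With $C,Y,a,b$ evaluated at $x$ and all sums over $j\ge1$, the sources for
walks are
\begin{equation}\label{eq:Rwalk}
 R=xy(1+C)-b\sum_ja^j\Phi\bigl(y(-Y)^j,x\bigr),\qquad E=R(x,-1),
\end{equation}
and those for polygons are
\begin{equation}\label{eq:Rpoly}
\begin{aligned}
 R&=xy+b\sum_{j\text{ odd}}a^jT(x,yY^j)-b\sum_{j\text{ even}}a^jB(x,yY^j),\\
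 E&=x(1+C)+b\sum_{j\text{ odd}}a^jB(x,Y^j)-b\sum_{j\text{ even}}a^jT(x,Y^j).
\end{aligned}
\end{equation}
For $n\ge1$ we have $R_n\in\cO$. For $0<z<1$, the series $h_n(y)$ is nonzero
and has nonnegative coefficients.
\end{proposition}

\begin{proof}
Equation \eqref{eq:walk} becomes $\Phi(x,y)=xy+L(x)\star_y\Phi(y,x)$.
Exchanging $x$ and $y$ gives the first equation in \eqref{eq:inner}.
Multiplying the coefficient of $y^m$ by $u^m$ is the substitution
$y\mapsto uy$, so \eqref{eq:L} gives the second. Setting $y=-1$ gives
\eqref{eq:outer}. For polygons, expand the kernels in the equations for $S$
and $N$ in the same way, using \eqref{eq:K}.

The coefficients of $h$ are sums of products of kernel coefficients, which
are nonnegative by Proposition~\ref{prop:kernel}. The straight prefix makes
the coefficient of $x^ny$ positive.

The ring $\cO$ contains $L_n(y)$ and $L_n(zy)$. By \eqref{eq:C} it also
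contains the coefficients in $x$ of $C,Y,a,ab$. It is closed under
$\partial_y$ and under $y\mapsto\pm z^jy$. For walks, suppose that
$g_m\in\cO$ for all $m<n$. Since $ba^j=O(x^j)$ and $Y=z+O(x)$, Taylor
expansion of \eqref{eq:Rwalk} gives $R_n\in\cO$. As $C(0)=0$,
\eqref{eq:inner} then gives $h_n,g_n\in\cO$. For polygons the same induction
applies to the four series in \eqref{eq:poly} simultaneously.
\end{proof}

\section{Kernel reduction to one catalytic value}\label{sec:red}
The first two iterates of the kernel root are
\[
 w=Y(x_0),\qquad W=Y(w),
\]
and the value that controls $\cG$ is $\Sigma(z)=g(w,W)$. Fix the constants
\[
\begin{array}{c|cccccc}
 &z_1&\rho&r&s&c=s/z_1-1&d=2z_1s/(1-z_1s)\\\hline
 \text{walks}&13/25&3/5&3/8&2/3&11/39&52/49\\
 \text{polygons}&12/25&2/3&13/20&4/5&2/3&96/77
\end{array}
\]
They satisfy $z_1\rho<1/3$, $r<\rho$, $s^2<\rho$ and $cd<1$. At $z=z_1$ we
also have
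\begin{equation}\label{eq:num}
 w<r,\qquad Y(r)<s,\qquad Y(r^2)<\rho<x_c<W;
\end{equation}
see~\ref{sec:checks}. The function $w$ is positive and increasing on
$(0,z_1]$. For polygons this follows from its coefficients, and for walks
from $w+1/w=z+1/z+1-z^2$. Consequently $w<r$, $0<W<s$ and $W'>0$ on this
interval. Since $x_c'<0$ and $x_c\to\infty$ as $z\to0$, there is a unique
$z_*\in(0,z_1)$ with
\begin{equation}\label{eq:zstar}
 W(z_*)=x_c(z_*),
\end{equation}
and $(x_c-W)'(z_*)<0$. Write $z_P$ and $z_Q$ for its values in the two
models. For walks, $W(1/2)<2/3=x_c(1/2)$. Hence
\begin{equation}\label{eq:order}
 z_Q<\tfrac12<z_P.
\end{equation}
Numerically, $z_Q\approx0.476$ and $z_P\approx0.511$. Call a function of
small positive $z$ \emph{tame} if it continues holomorphically along the
whole interval $(0,z_1)$.

\begin{proposition}\label{prop:red}
For $|z|<z_1$, the source $R$ is holomorphic near $|x|\le r$, $|y|\le s$.
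The function $\Sigma$ continues holomorphically along $(0,z_*)$, and
\begin{equation}\label{eq:split}
 \cG=U_0+U_1\Sigma,
\end{equation}
where $U_0,U_1$ are tame and $U_1$ has no zero on $(0,z_1)$.
\end{proposition}

\begin{proof}
For $|z|\le z_1$ and $|x|\le r$, positivity of coefficients and
\eqref{eq:num} give $|Y|<s$, $|a|<1$ and $|C|<c$. If also $|y|\le s$, all
arguments of $\Phi,T,B$ in the formula for $R$ have modulus less than $\rho$.
Proposition~\ref{prop:kernel} gives the first assertion. Since
$Y(r^2)<\rho$, the source $E$ is likewise holomorphic near $|x|\le r^2$.
In $E(w)$, the terms with $j\ge2$ have arguments of modulus less than
$\rho$. The term $j=1$ contains $\Phi(W,w)=\Sigma+wW$ or $B(w,W)=\Sigma$.
Thus
\begin{equation}\label{eq:Ew}
 E(w)=\mp a(w)b(w)\Sigma+\text{tame},
\end{equation}
with the upper sign for walks.

We next solve \eqref{eq:outer} in the Banach algebra of series in $x$ with
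norm $\sum|f_n|r^{2n}$. Multiplication by $C$ has norm less than $c$. The
operator $f\mapsto L(x_0)\star_xf$ has norm $\sup_n|L_n(x_0)|$. It is
holomorphic in $z$ near $(0,z_1)$ by \eqref{eq:L}, since $|q(x_0)|<1$ and
$|\alpha(x_0)|<1$ there. For polygons its norm on this interval is at most
$d$. For walks, \eqref{eq:quad} gives
\[
 L_n(-1)=-\tfrac12(e_1+\epsilon e_n)^{\mathsf T}zA_n(I+zA_n)^{-1}
 (e_1+\epsilon e_n),
\]
so the norm is at most $2$. In either case $c\sup_n|L_n(x_0)|<1$. The
Neumann series therefore continues $H(x)$, for $|x|<r^2$, along $(0,z_1)$.

The same argument applies to \eqref{eq:inner} at $y=W$, with norm
$\sum|f_n|r^n$, as long as $0<z<z_*$. Indeed $W<x_c$ there, so
$0\le L_n(W)<d$. Since $w<r$, this continues $\Sigma$ along $(0,z_*)$.

By \eqref{eq:L},
\[
 G(w)=C(x_0)H(w)-b(x_0)\sum_{j\ge1}\alpha(x_0)^jH\bigl(wq(x_0)^j\bigr).
\]
The arguments in the sum have modulus less than $r^2$. Hence
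\begin{equation}\label{eq:Hw}
 \bigl(1-C(w)C(x_0)\bigr)H(w)=E(w)+\text{tame}.
\end{equation}
The factor on the left has no zero on $(0,z_1)$, because $C(w)<c$ and
$C(x_0)=\lim_nL_n(x_0)$. Finally, \eqref{eq:inner} at $x=y=-1$ for walks,
and \eqref{eq:Q} for polygons, give
\begin{align*}
 \bigl(1-C(x_0)\bigr)\Phi(-1,-1)
 &=1-b(x_0)\sum_{j\ge1}a(x_0)^jH\bigl(-(-w)^j\bigr),\\
 Q&=8z^2b(x_0)\sum_{j\text{ odd}}a(x_0)^jH(w^j).
\end{align*}
In each sum the term $j=1$ contains $H(w)$, and the rest is tame. Combining
this with \eqref{eq:walk}, \eqref{eq:Ew} and \eqref{eq:Hw} proves
\eqref{eq:split}, with
\[
 U_1=\nu\,\frac{a(x_0)b(x_0)a(w)b(w)}{1-C(w)C(x_0)}.
\]
Here $\nu=4z^2/\{(1+2z-z^2)(1-C(-1))\}$ for walks and $\nu=8z^2$ for
polygons. Every factor is finite and nonzero on $(0,z_1)$.
\end{proof}

\section{The independence theorem and its Lambert series}\label{sec:main}
At $z=z_*$ the third iterate $V=Y(W)$ of the kernel root reaches $1$, and
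for slightly larger $z$ it lies on the unit circle. The terms $U_0,U_1$
remain holomorphic there, so only $\Sigma$ has to be examined.

\begin{theorem}\label{thm:main}
The series $P^{(i)}$ and $Q^{(j)}$, for $i,j\ge0$, are algebraically
independent over $\CC(z)$. In particular, $P$ and $Q$ are differentially
transcendental. Moreover, the following hold in each model.
\begin{enumerate}
\item[(i)] The function $\cG$ continues analytically along $(0,z_*)$ and
then to a disc about $z_*$ slit along $z\ge z_*$. It cannot be continued
across any point of the slit.
\item[(ii)] This continuation satisfies no algebraic differential equation
with coefficients meromorphic near $z_*$.
\end{enumerate}
\end{theorem}

We first solve for $\Sigma$ near $z_*$. We then prove that it has boundary
limits almost everywhere on the slit, and that it is unbounded near a dense
set of points of the slit. The last subsection shows that no solution of an
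algebraic differential equation has both properties.

\subsection{The $q$-difference equation and its solution}
By \eqref{eq:Y}, $V+1/V=2+(1-z^2)(x_c-W)$, and the right side has negative
derivative at $z_*$. Setting $V=e^{i\theta}$ therefore defines $z$ as an
even holomorphic function of $\theta$ near $0$. The upper half-plane
corresponds locally to the slit neighbourhood of $z_*$. The positive
imaginary axis corresponds to $z<z_*$, and the real axis to the two sides
of the slit.

For the rest of the paper, $q,\alpha$ mean $q(W),\alpha(W)$, and $g,h,R$
are evaluated at $y=W$ unless $y$ is displayed. Put
\[
 \gamma=\frac Vz-1,\qquad \tilde\gamma=\frac1{zV}-1,\qquad
 \frac{V-z}{1-zV}=e^{i\varphi(\theta)},\qquad \varphi(0)=0.
\]
The function $\varphi$ is real on the real axis, and
$\varphi'(0)=(1+z_*)/(1-z_*)$. At $\theta=0$, \eqref{eq:zstar} gives
$\gamma=\tilde\gamma=2z_*W/(1-z_*W)<d$.

Choose $w(z_*)<r_0<r_1<r_2<r$. Let $D$ be a disc about $\theta=0$ of radius
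less than $1$, so small that near its closure all these functions and
$U_0,U_1$ are holomorphic, and
\[
\begin{gathered}
 |z|<z_1,\qquad 0<|w|<r_0,\qquad |W|<s,\qquad |q|r_2<r,\\
 c|\gamma|<1,\qquad c|\tilde\gamma|<1,\qquad \re\varphi'>0,\qquad U_1\ne0.
\end{gathered}
\]
Write $D^+$ for its upper half and $D_{\mathbb R}$ for its real diameter.
We have $q^n=e^{i\chi_n}$ and $\alpha q^n=e^{i\omega_n}$, where
\begin{equation}\label{eq:phases}
 (\chi_n,\omega_n)=
 \begin{cases}
 (n\theta+n\pi,\ n\theta+n\pi+\varphi)&\text{for walks},\\
 (2n\theta,\ 2n\theta+2\varphi)&\text{for polygons}.
 \end{cases}
\end{equation}
Since $\im\varphi$ has the sign of $\im\theta$, all zeros of $1-q^n$ and
$1-\alpha q^n$ in $D$ are real.

By \eqref{eq:L}, the system \eqref{eq:inner} reads
\begin{equation}\label{eq:rec}
 (1-\alpha q^n)g_n=(\gamma-\tilde\gamma\alpha q^n)h_n,\qquad
 h_n=R_n+\sum_{1\le m<n}C_{n-m}g_m.
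\end{equation}
It determines $g_n,h_n$ as meromorphic functions on $D$. Summing over $n$
gives the first-order equation
\begin{equation}\label{eq:qdiff}
 g(x)-\alpha e^{\ell(x)}g(qx)=\sigma(x),
\end{equation}
where
\[
 \ell(x)=\log\frac{1-\tilde\gamma C(qx)}{1-\gamma C(x)}
 =\sum_{n\ge1}\ell_nx^n,\qquad
 \sigma(x)=\frac{\gamma R(x)-\alpha\tilde\gamma R(qx)}{1-\gamma C(x)}.
\]
Both $\ell$ and $\sigma$ are holomorphic near
$\overline D\times\{|x|\le r_2\}$ and vanish at $x=0$. For $\theta\in D^+$
define
\[
 \Pi(x)=\exp\sum_{n\ge1}\frac{\ell_nx^n}{1-q^n},\qquad
 \frac{\sigma(x)}{\Pi(x)}=\sum_{n\ge1}u_nx^n.
\]
Then $\Pi(x)=e^{\ell(x)}\Pi(qx)$, so $\psi=g/\Pi$ satisfies
$\psi(x)-\alpha\psi(qx)=\sigma(x)/\Pi(x)$. Comparing coefficients gives
\begin{equation}\label{eq:Lambert}
 g(x)=\Pi(x)\sum_{n\ge1}\frac{u_nx^n}{1-\alpha q^n},\qquad
 \Sigma=\Pi(w)\sum_{n\ge1}\frac{u_nw^n}{1-\alpha q^n}.
\end{equation}
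The last series converges locally uniformly in $D^+$. On the positive
imaginary axis it agrees with the function of Proposition~\ref{prop:red},
because \eqref{eq:rec} has a unique solution. It is therefore the
continuation of $\Sigma$ to $D^+$.

\subsection{Boundary limits}
\begin{lemma}\label{lem:limits}
Let $\theta_0\in D_{\mathbb R}$ and let $\mathcal N$ be a finite set of
indices. Suppose that there are $\eta,A>0$ such that, at $\theta_0$,
\begin{equation}\label{eq:dioph}
 |1-q^n|\ge\eta n^{-A}\quad(n\ge1),\qquad
 |1-\alpha q^n|\ge\eta n^{-A}\quad(n\ge1,\ n\notin\mathcal N).
\end{equation}
Then $\Pi(w)^{\pm1}$, the coefficients of $\Pi$, each $u_n$, and
\[
 \Sigma-\Pi(w)\sum_{n\in\mathcal N}\frac{u_nw^n}{1-\alpha q^n}
\]
have finite nontangential limits at $\theta_0$, as do all their derivatives
in $\theta$. For almost every $\theta_0$, \eqref{eq:dioph} holds with
$\mathcal N=\varnothing$.
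\end{lemma}

\begin{proof}
Fix a sector $\Gamma=\{\theta\in D^+:|\theta-\theta_0|<M\im\theta\}$, and
let $\omega$ be $\chi_n$ or $\omega_n$. We have
$\im\omega\ge n\im\theta$ and $\omega'=O(n)$. Thus
$|\omega(\theta)-\omega(\theta_0)|\le M'\im\omega(\theta)$ in $\Gamma$, with
$M'$ independent of $n$. It follows that
\[
 \dist(\omega(\theta_0),2\pi\ZZ)\le(1+M')\dist(\omega(\theta),2\pi\ZZ).
\]
For $\im\omega\ge0$, the quantity $|1-e^{i\omega}|$ is comparable to
$\min\{1,\dist(\omega,2\pi\ZZ)\}$. Hence \eqref{eq:dioph} holds throughout
$\Gamma$, with a smaller $\eta$. The $k$th derivative of the reciprocal of
each of these denominators is then $O(n^{k+A(k+1)})$.

For fixed $k$, Cauchy's estimates give
$\partial_\theta^k\ell_n=O(r_2^{-n})$. Therefore $\log\Pi$ and each of its
$\theta$-derivatives are bounded on $\Gamma\times\{|x|\le r_1\}$. The same
follows for $\Pi^{\pm1}$ and $\sigma/\Pi$, so
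$\partial_\theta^ku_n=O(r_1^{-n})$. Since $|w|<r_0<r_1$, each function in the
statement has bounded derivatives of every order on $\Gamma$. The sector is
convex, so each derivative is Lipschitz and has a limit at its vertex.

On $D_{\mathbb R}$, the derivatives of $\chi_n$ and $\omega_n$ lie between
$n$ and a constant times $n$. The set where $|1-q^n|$ or $|1-\alpha q^n|$ is
less than $n^{-2}$ thus has measure $O(n^{-2})$. The last assertion follows
from the Borel--Cantelli lemma, after removing the countably many zeros of
the denominators.
\end{proof}

\subsection{Positivity at the first pole}
For large odd $n$, let $\theta_n\in D_{\mathbb R}$ be the positive solution
of
\[
 n\theta_n+\varphi(\theta_n)=\pi.
\]
These points are distinct. By \eqref{eq:phases}, $\alpha q^n=1$ at
$\theta_n$ in both models.

\begin{lemma}\label{lem:first}
The function $h_n$ is holomorphic and positive at $\theta_n$.
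\end{lemma}

\begin{proof}
Fix $z=z(\theta_n)$, let $m<n$, and regard $L_m(y)$ as a rational function
of $y$. It has no pole on $[0,x_c]$, by the bound in
Proposition~\ref{prop:kernel}. For $x_c<y\le W$, take
$Y(y)=e^{i\vartheta}$ with $0<\vartheta\le\theta_n$. The map
$Y\mapsto(Y-z)/(1-zY)$ fixes $1$ and preserves the unit circle and its
orientation. Hence $a(y)=e^{i\beta}$ with $0<\beta\le\varphi(\theta_n)$.
Then $0<m\vartheta+\beta<\pi$, so $aY^m\ne\pm1$. The first formula in
\eqref{eq:K} shows that $L_m$ has no pole on $[0,W]$. In particular, the
denominators $1-\alpha q^m$ with $m<n$ are nonzero at $\theta_n$, and $h_n$
is holomorphic there by \eqref{eq:rec}.

The coefficients of $L_m$ are nonnegative, so by Pringsheim's theorem it has
no pole in $|y|\le W$. The coefficients $R_m(y)$ are holomorphic in this disc
because $W<s$. By \eqref{eq:inner}, so is $h_n(y)$. Its Taylor series
therefore converges at $y=W$, and the sum is positive by
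Proposition~\ref{prop:common}.
\end{proof}

\subsection{Galois conjugation and a dense set of poles}
The points $\theta_n$ accumulate only at $0$. To reach the rest of
$D_{\mathbb R}$, we use three published results. Write $\hgt$ for the
absolute logarithmic Weil height.
\begin{enumerate}
\item[(E)] Let $X$ be a smooth, projective, geometrically irreducible curve
over a number field $k\subset\CC$, and let $q\in k(X)$ be nonconstant.
Suppose that $p_n$ are distinct algebraic points with $\hgt(q(p_n))\to0$.
Then the uniform probability measures on their Galois orbits over $k$
converge weakly on $X(\CC)$ to $q^*\lambda/\deg q$, where $\lambda$ is the
uniform probability measure on the unit circle. This is Yuan's
theorem~\cite[Theorem~3.1]{Yuan} for the pullback by $q$ of
$\mathcal O_{\mathbb P^1}(1)$ with its Weil metric. That bundle is ample and
semipositive, and it gives $X$ height zero. The case of the coordinate on
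$\mathbb P^1$ is due to Bilu~\cite{Bilu}.
\item[(T)] If an irreducible curve in $(\CC^*)^2$ contains infinitely many
points whose coordinates are roots of unity, then some nontrivial Laurent
monomial is constant on it. This is the theorem of Ihara, Serre and
Tate~\cite{Lang}.
\item[(B)] If an algebraic number $\xi$ of modulus $1$ is not a root of
unity, then there are $\eta,A>0$ with $|1-\xi^n|\ge\eta n^{-A}$ for all
$n\ge1$. This is a case of Baker's theorem~\cite[Theorem~3.1]{Baker}.
\end{enumerate}

\begin{lemma}\label{lem:dense}
There is a dense set of $\theta_0\in D_{\mathbb R}$ such that
$|\Sigma(\theta_0+i\tau)|\to\infty$ as $\tau\downarrow0$.
\end{lemma}

\begin{proof}
The functions $w,W,V$ are algebraic over $\QQ(z)$. The Zariski closure of
the image of $\theta\mapsto(z,w,W,V)$ is therefore an irreducible curve
defined over a number field $k$. Let $X$ be its smooth projective model.
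The map lifts to a holomorphic map $\iota:D\to X(\CC)$, which is an open
embedding because $V=e^{i\theta}$. Clearly $q,\alpha\in k(X)$. Since
$R_n(y)\in\cO$ and $W\to0$ as $z\to0$, the function $R_n(W)$ belongs to
$\QQ(z,W)$ for small $z$, and hence after continuation. By \eqref{eq:rec},
$h_n\in k(X)$.

For large odd $n$, put $p_n=\iota(\theta_n)$. It is a zero of the
nonconstant function $\alpha q^n-1$, so it is an algebraic point. Since
$\alpha$ is algebraic over $k(q)$, there is a constant $M$ with
$\hgt(\alpha(p))\le M(\hgt(q(p))+1)$ at all algebraic points $p$. Thus
\[
 n\hgt(q(p_n))=\hgt(\alpha(p_n))\le M\bigl(\hgt(q(p_n))+1\bigr),
\]
and $\hgt(q(p_n))\to0$.

We claim that $q(p_n)$ is a root of unity for only finitely many $n$.
Otherwise the pairs $(q(p_n),\alpha(p_n))$ include infinitely many pairs of
roots of unity. By (T), a nontrivial monomial in $q,\alpha$ is constant.
Hence $\varphi(\theta)=\kappa\theta$, where $\kappa=(1+z_*)/(1-z_*)$. On the
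imaginary axis this says that $a(W)=V^\kappa$. Both $a(W)$ and $V$ are
positive and analytic on $(0,z_*)$, so the identity holds on that interval.
As $z\to0$, \eqref{eq:C} gives $V\sim z$ and $a(W)\sim z^2W\sim z^3$. Thus
$\kappa=3$ and $z_*=1/2$, contrary to \eqref{eq:order}.

Let $D_0\subset D$ be any disc with real centre. The open set $\iota(D_0)$
has positive measure for $q^*\lambda$. By (E), it contains a Galois
conjugate $\iota(\theta_0)$ of $p_n$ for every large odd $n$. Fix such an
$n$. Conjugation, Lemma~\ref{lem:first} and the claim show that, at
$\theta_0$,
\[
 \alpha q^n=1,\qquad h_n\ne0,\infty,\qquad
 q\text{ is algebraic and not a root of unity}.
\]
The first condition forces $\theta_0$ to be real. It also gives
$|1-\alpha q^m|=|1-q^{|m-n|}|$. By (B), the bounds \eqref{eq:dioph} hold with
$\mathcal N=\{n\}$.

Now let $\theta\to\theta_0$ vertically. Taking the coefficient of $x^n$ in
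\eqref{eq:Lambert} and using Lemma~\ref{lem:limits}, we obtain
$(1-\alpha q^n)g_n=u_n+o(1)$. Equation \eqref{eq:rec} then gives
\[
 \lim u_n=(\gamma-\tilde\gamma)h_n\big|_{\theta_0}
 =\frac{V-V^{-1}}z\,h_n\Big|_{\theta_0}.
\]
This is nonzero, since $V$ is not a root of unity. The factor $\Pi(w)w^n$
also has a nonzero limit. Hence the $n$th term of $\Sigma$ in
\eqref{eq:Lambert} tends to infinity. The sum of the other terms stays
bounded by Lemma~\ref{lem:limits}.
\end{proof}

\subsection{Differential equations and completion of the proof}
The next lemma combines the classical separant argument with the
Luzin--Privalov uniqueness theorem~\cite[Chapter~III]{Koosis}. That theorem
says that a holomorphic function on $D^+$ vanishes identically if it has
nontangential limit zero on a subset of $D_{\mathbb R}$ of positive measure.

\begin{lemma}\label{lem:ode}
Let $f$ be holomorphic on $D^+$. Suppose that $f$ and all its derivatives
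have finite nontangential limits almost everywhere on $D_{\mathbb R}$. If
$f$ satisfies a nonzero algebraic differential equation with coefficients
holomorphic on $D$, then it continues holomorphically across some point of
$D_{\mathbb R}$.
\end{lemma}

\begin{proof}
Choose an equation $\mathcal P(\theta,f,\ldots,f^{(m)})=0$ of least order
$m$, and then of least degree in $f^{(m)}$. By minimality, the partial
derivative $\mathcal S$ of $\mathcal P$ in its last argument does not vanish
identically along $f$. The uniqueness theorem gives a point
$\theta_0\in D_{\mathbb R}$ where $(f,\ldots,f^{(m)})$ has a limit $J$ with
$\mathcal S(\theta_0,J)\ne0$. Differentiating the equation and dividing by
$\mathcal S$ gives
\[
 f^{(m+1)}=\Psi(\theta,f,\ldots,f^{(m)}),
\]
where $\Psi$ is holomorphic near $(\theta_0,J)$. By Cauchy's existence and
uniqueness theorem, the solutions with initial data sufficiently near
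$(\theta_0,J)$ are holomorphic on discs of one fixed radius about their
initial points. Take the initial data of $f$ at $\theta_0+i\tau$. For small
$\tau>0$ the disc contains $\theta_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equations \eqref{eq:split} and \eqref{eq:Lambert} continue $\cG$ along
$(0,z_*)$ and to $D^+$. Since $U_1\ne0$ on $D$, Lemma~\ref{lem:dense} shows
that $\cG$ is unbounded near every point of $D_{\mathbb R}$. This proves (i).

Suppose that $\cG$ satisfies a nonzero equation as in (ii). The substitution
$d/dz=z'(\theta)^{-1}d/d\theta$ is an invertible triangular change of the
derivatives, with meromorphic coefficients. After shrinking $D$ and clearing
denominators, we obtain a nonzero equation in $\theta$ with coefficients
holomorphic on $D$. By Lemma~\ref{lem:limits} and \eqref{eq:split}, the
function $\cG$ satisfies the hypothesis of Lemma~\ref{lem:ode}. It therefore
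continues across a point of $D_{\mathbb R}$, contrary to (i). This proves
(ii). In particular, $P$ is differentially transcendental.

Finally, consider a polynomial relation over $\CC(z)$ among the derivatives
of $P$ and $Q$. Replace $z$ by $-z$, and regard the relation as a polynomial
in the derivatives of $Q(-z)$. Its coefficients are differential polynomials
in $P(-z)$ over $\CC(z)$. Continue it along $(0,z_Q)$. Since $z_Q<z_P$, the
coefficients are meromorphic at $z_Q$. By (ii) for polygons, they all vanish
as functions. By (ii) for walks, they all vanish as polynomials. The
relation is therefore trivial.
\end{proof}

\section{Conclusion}
Neither unrestricted prudent model has a differentially algebraic counting
series, and the two series are differentially independent. In each case the
obstruction comes from a single term in the orbit of the kernel roots,
which becomes singular when the third iterate reaches the unit circle. For
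walks this term is isolated on the negative axis, beyond the disc of
convergence, where positive definiteness of the strip matrices replaces
positivity of the counts. The forcing term in \eqref{eq:qdiff} never had to
be evaluated: the proof used only its holomorphy and the rationality of its
coefficients.

The argument does not determine the maximal domain of continuation of $P$ or
$Q$. Nor does it decide differential transcendence for the three-sided
series of~\cite{BM,Sch}.

\appendix
\section{Finite checks}\label{sec:checks}
Put $\delta(x)=z_1+1/z_1-(1-z_1^2)x$. If $\delta(x)>2$ and $0<u<1$, then at
$z=z_1$ the difference $u-Y(x)$ has the sign of $\delta(x)-u-1/u$. Each bound
below is thus a comparison of rational numbers. The decimals are truncated.
\[
\begin{array}{ccc|ccc}
 \multicolumn{3}{c|}{\text{walks}}&\multicolumn{3}{c}{\text{polygons}}\\
 x&\delta(x)&\text{bound}&x&\delta(x)&\text{bound}\\\hline
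 -1&3.1726&1/3<Y<3/8&12/25&2.1939&5/8<Y<13/20\\
 1/3&2.1998&Y>5/8&5/8&2.0823&Y>3/4\\
 3/8&2.1694&Y<2/3&13/20&2.0630&Y<4/5\\
 9/64&2.3404&Y<3/5&169/400&2.2381&Y<2/3
\end{array}
\]
The first row bounds $w$, and the second then bounds $W$ from below. The
last two rows bound $Y(r)$ and $Y(r^2)$. For walks,
$x_c(z_1)=150/247$ lies in $(3/5,5/8)$. For polygons, $x_c(z_1)=325/444$ lies
in $(2/3,3/4)$. This proves \eqref{eq:num}.

As a check that is not used in the proof, \eqref{eq:walk} gives
$F(1,1)=1+2z+4z^2+10z^3+\cdots$, and Proposition~\ref{prop:eq} gives the
initial terms of $P$ and $Q$ displayed in the introduction. Of the $284$
self-avoiding walks with five steps, eight are not prudent, and these eight
are among the $24$ that end next to the origin. This agrees with the
coefficients $276$ and $16$.

\end{document}
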